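\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rema}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{Noetherianity of shuffle algebras in a hook}
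\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a connected, finitely generated twisted commutative algebra over a field of characteristic zero.
Forgetting the symmetric group actions turns $A$ into a \emph{shuffle algebra}, which has many more ideals.
We show that if the partitions occurring in $A$ lie in a fixed hook, then every finitely generated module over this shuffle algebra is Noetherian.
As a corollary, we prove Khoroshkin's conjecture that every proper symmetric quotient of the bishuffle algebra of permutations is Noetherian.
We obtain the same result for perfect matchings.
The earlier results of this kind assume a bounded number of rows, and depend on the Reynolds operator of a general linear group.
Our algebras are quotients of invariant algebras for the supergroup $\GL(d|d)$, which has no Reynolds operator.
In its place, we prove that invariants of the subgroup $\GL(1|1)^d$ lift along any surjection of finitely generated modules, in all sufficiently large multidegrees.
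\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Shuffle algebras}

A \emph{twisted commutative algebra} (tca) assigns a vector space $A(I)$ to each finite set $I$, and has commutative products $A(I) \otimes A(J) \to A(I \sqcup J)$ compatible with all relabelings.
If the sets are totally ordered and only order-preserving relabelings are retained, one obtains a \emph{shuffle algebra}; see~\cite{DK}.
An ideal of the shuffle algebra must be closed under multiplication, but it need not be stable under the symmetric groups $\fS_n$.

Khoroshkin~\cite{Kh} recently introduced a version with two ordered sets, in order to linearize classical pattern avoidance.
His \emph{bishuffle algebra} $\mathscr{S}$ has components $\mathscr{S}(n) = \kk\fS_n$, where $\kk$ is a field of characteristic zero.
Two permutation matrices are multiplied by forming their block sum, and then interleaving the rows and the columns of the two blocks.
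Thus one permutation divides another exactly when it occurs in it as a pattern.
Since the pattern order has infinite antichains~\cite{SB}, the algebra $\mathscr{S}$ is not Noetherian.

Call an ideal of $\mathscr{S}$ \emph{symmetric} if its components are two-sided ideals of the group algebras.
Khoroshkin conjectured that \emph{the quotient of $\mathscr{S}$ by any nonzero symmetric ideal is Noetherian}.

\subsection*{Earlier finiteness theorems}

Sam and Snowden~\cite{SS} deduced from Higman's lemma~\cite{Higman} that a tca with finitely many generators, all of degree one, is Noetherian as a shuffle algebra.
Such a statement passes to the invariants of a reductive group by Hilbert's argument with the Reynolds operator.
Draisma~\cite{Draisma} used this principle for polynomial functions on matrices of bounded rank.
Khoroshkin used it to prove his conjecture for the ideal generated by an antisymmetrizer, that is, for quotients in which the partitions have a bounded number of rows.
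He singled out as the first open case the quotient $\mathscr{A}_{1,1}$ that retains exactly the partitions $(a,1^b)$.

In degree two, Nagpal--Sam--Snowden~\cite{NSS} proved Noetherianity for the tca's of permutations and of perfect matchings.
Their theorem concerns submodules that are stable under the symmetric groups, and so it does not apply to the ideals in the conjecture.
They also proposed a Gr\"obner-theoretic approach, to which Laudone~\cite{Laudone} found a counterexample.

\subsection*{Main result: an informal overview}

A partition $\lambda$ \emph{lies in the $d$-hook} if $\lambda_{d+1} \leq d$, that is, if its diagram is covered by $d$ rows and $d$ columns.
Our theorem allows any finite number of generators, of any degrees.

\begin{thm*}[See Theorem~\ref{thm:main}]
Let $A$ be a finitely generated tca over $\kk$, with $A(0) = \kk$.
Suppose that, for some $d$, every partition occurring in $A$ lies in the $d$-hook.
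Then every finitely generated module over the shuffle algebra $A$ is Noetherian.
\end{thm*}

We describe the steps of the proof in the example $d=2$.

\begin{itemize}
\item The algebra $A$ is a quotient of $R^G$, where $G = \GL(2|2)$, and where $R$ is a shuffle algebra generated in degrees zero and one.
By Higman's lemma, $R$ is Noetherian.

\item By a theorem of Serganova--Sherman~\cite{SeSh}, we may replace $G$ by its subgroup $\GL(1|1) \times \GL(1|1)$, with Lie superalgebra $\fk$.

\item Each generator of $R$ of degree one belongs to one of the two factors.
Hence $R$ and $R^\fk$ are graded by words in the letters $1$ and $2$, such as $12212$.

\item Given an ideal $N \subseteq R^\fk$ graded by words, choose finitely many elements of $N$ that generate $RN$.
We show that they generate $N$ in every word that contains many $1$'s and many $2$'s (Theorem~\ref{thm:lifting}).

\item The words with a fixed number of $2$'s, or a fixed number of $1$'s, are treated by the case $d=1$.
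\end{itemize}

\subsection*{Complications with supergroups}

The fourth step contains most of the work.
Taking $\fk$-invariants is not exact, and the obstruction can be nonzero in infinitely many degrees (Example~\ref{ex:failure}).
We control it through the cohomology of single odd elements of $\fk$, a construction due to Duflo--Serganova~\cite{DS}.
The passage from single elements to all of $\fk$ is modeled on Dade's lemma~\cite{Dade}.

Two kinds of odd elements occur.
For those of the first kind, the cohomology vanishes once a word contains enough of the relevant letters (Proposition~\ref{prop:semisimple}).
For those of the second kind, we show instead that the cohomology moves away from weight zero (Proposition~\ref{prop:nilpotent}).
Both statements are proved by removing the first letter of a word.
This adapts the shift functors used for FI-modules in~\cite{CEFN} and for OI-modules in~\cite{GanLi}.

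\subsection*{Applications}

In Section~\ref{sec:applications} we deduce Khoroshkin's conjecture, for modules as well as ideals (Corollary~\ref{cor:permutations}).
We then determine which symmetric quotients of the algebras of perfect matchings are Noetherian as shuffle algebras (Corollary~\ref{cor:matchings}).

\section{Shuffle algebras and the invariant theory of $\GL(d|d)$}

This section introduces the algebra $R$ and its graded modules, and records the known results that we use.
All subspaces of super vector spaces are $\Z/2$-graded, and commutativity is understood with the sign rule.
We write $[d] = \{1, \ldots, d\}$.

\subsection*{Shuffle algebras and their modules}

A \emph{collection} is a sequence $M$ of super vector spaces $M(n)$, for $n \geq 0$.
We call $n$ the \emph{arity}, and we write $M(I) = M(n)$ for any totally ordered set $I$ of size $n$.
A collection is \emph{finite} if its total dimension is finite.
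The tensor product of collections is
\[
(M \otimes N)(I) = \bigoplus_{I = J \sqcup K} M(J) \otimes N(K),
\]
where $J$ and $K$ carry the induced orders.
By a \emph{shuffle algebra} we mean a commutative algebra $A$ for this tensor product.
An $A$-module is \emph{finitely generated} if it is a quotient of $A \otimes P$ for a finite collection $P$.
We say that $A$ is \emph{Noetherian} if every such module satisfies the ascending chain condition.

A tca is defined in the same way, using ordinary vector spaces $A(n)$ with actions of $\fS_n$, and with products natural for all bijections.
A partition \emph{occurs} in $A$ if its Specht module is a constituent of some $A(n)$.
Ideals and modules are always those of the underlying shuffle algebra, unless they are called symmetric.

\subsection*{The algebra $R$}

Fix positive integers $m_1, \ldots, m_r$, and let $m$ be the largest.
Let $\bS$ be the free tca on generators of arities $m_1, \ldots, m_r$, each of which generates a regular representation.
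By the branching rule, the isotypic components for partitions outside the $d$-hook form a symmetric ideal.
Let $\bS_d$ be the quotient.

For the rest of this section the ground field is $\C$.
Set $V = \C^{d|d}$ and $G = \GL(V)$, and define
\[
U = \bigoplus_{j=1}^r V^{\otimes m_j}, \qquad C = \Sym(U), \qquad W = V^*, \qquad R(I) = C \otimes W^{\otimes I}.
\]
Thus $R$ is the free shuffle algebra generated by $U$ in arity zero and $W$ in arity one.

\begin{lemma}
\label{lemma:invariants}
We have $R^G \cong \bS_d$.
\end{lemma}

\begin{proof}
The functor $M \mapsto \bigoplus_n M(n) \otimes_{\fS_n} V^{\otimes n}$ is symmetric monoidal, so it takes $\bS$ to $C$.
By adjunction we obtain an algebra homomorphism $\bS \to R^G$.
Using the action of the scalar matrices, we have
\[
R^G(n) = \Hom_G(V^{\otimes n}, C) = \bS(n) \otimes_{\fS_n} \End_G(V^{\otimes n}).
\]
By the theorem of Sergeev~\cite{Sergeev} and Berele--Regev~\cite{BR}, the map $\C\fS_n \to \End_G(V^{\otimes n})$ is surjective, and its kernel is the sum of the blocks outside the $d$-hook.
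The lemma follows.
\end{proof}

\begin{lemma}[cf.~\cite{SS}]
\label{lemma:Higman}
The shuffle algebra $R$ is Noetherian.
\end{lemma}

\begin{proof}
Since $C$ is finite over the polynomial ring on the even part of $U$, we may replace $C$ by that ring.
It suffices to treat the free module on one generator of arity $g$.
This module has a basis of pairs, consisting of a monomial in $C$ and a string of basis vectors of $W$ and exactly $g$ stars.
The stars mark the positions occupied by the generator.

In each arity, order the pairs lexicographically by their strings, and then by a monomial order on $C$.
Multiplication by a monomial of $R$, in fixed positions, preserves this order (ignoring signs).
One pair divides another if its monomial divides the other monomial and its string is a subsequence of the other string.
By Dickson's lemma and Higman's lemma, this is a well partial order.
Hence every submodule has finitely many minimal leading terms, and is finitely generated.
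\end{proof}

\subsection*{The subalgebra $\fk$}

Write $V = V_1 \oplus \cdots \oplus V_d$ with $V_i = \C^{1|1}$, and put $W_i = V_i^*$.
Let $\fk = \fk_1 \oplus \cdots \oplus \fk_d$, where $\fk_i = \gl(V_i)$.
The algebra $\fk_i$ has a basis of even elements $c_i, h_i$ and odd elements $e_i, f_i$, where $c_i$ is central and
\[
[e_i,f_i] = c_i, \qquad [e_i,e_i] = [f_i,f_i] = 0, \qquad [h_i,e_i] = 2e_i, \qquad [h_i,f_i] = -2f_i.
\]
The element $c_i$ acts by $1$ on $V_i$ and by $-1$ on $W_i$, while $h_i$ has eigenvalues $\pm 1$ on both.
By a \emph{weight} we mean a joint eigenvalue in $\Z^{2d}$ of the $c_i$ and $h_i$.
A \emph{central weight} is a joint eigenvalue of the $c_i$ alone.

Serganova and Sherman~\cite{SeSh} proved that the subgroup $H = \SL(1|1)^d$ of $G$ is \emph{splitting}, meaning that the constants are a direct summand of the $G$-module $\C[G/H]$.
For a rational $G$-module $X$ we have $X^\fk \subseteq X^H = (X \otimes \C[G/H])^G$.
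This gives the following form of their theorem.

\begin{lemma}[\cite{SeSh}]
\label{lemma:splitting}
For each rational $G$-module $X$ there is a projection $\rho : X^\fk \to X^G$, which is the identity on $X^G$ and is natural in $X$.
\end{lemma}

\subsection*{Modules graded by words}

Let $\Omega$ be a finite alphabet containing $[d]$.
We call the letters outside $[d]$ \emph{inert}, and we put $W_a = 0$ for an inert letter $a$.
For a word $p$ in $\Omega$, let $n_i(p)$ be the number of occurrences of $i$.
For $S \subseteq [d]$, let $n_S(p) = \sum_{i \in S} n_i(p)$.

\begin{defi}
A \emph{graded module} is an $R$-module $M$ with decompositions $M(n) = \bigoplus_{p \in \Omega^n} M_p$, and with a grading of each $M_p$ by weights, subject to the following conditions:
\begin{itemize}
\item weights add under multiplication, and $C$ preserves each $M_p$;
\item multiplication by $W_i$ in a new position maps $M_p$ to $M_{p'}$, where $p'$ is obtained by inserting the letter $i$ in that position.
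\end{itemize}
Let $S \subseteq [d]$.
A graded module is \emph{$S$-equivariant} if each $M_p$ is a representation of $\fk_{\bar 0} + \sum_{i \in S} \fk_i$, in which $\fk_{\bar 0}$ acts through the grading, and the Leibniz rule holds for multiplication by $R$.
When $S = [d]$ we say \emph{equivariant}.
\end{defi}

For example, let $P$ be a finite collection of rational $G$-modules.
Then $R \otimes P$ is an equivariant module, if we label the positions occupied by $P$ with an inert letter.

If $M$ is finitely generated, then each $M_p$ is finitely generated over $C$, so its central weight spaces are finite-dimensional.
We write $M_p^0$ for the subspace of central weight zero.

\section{Main result: Noetherianity via lifting of invariants}

We can now state the main result in full.

\begin{thm}
\label{thm:main}
\leavevmode
\begin{enumerate}
\item For every finite collection $P$ of rational $G$-modules, the module of covariants $(R \otimes P)^G$ is a Noetherian $R^G$-module.
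\item Let $A$ be a finitely generated tca over a field $\kk$ of characteristic zero, with $A(0) = \kk$.
If every partition occurring in $A$ lies in the $d$-hook, then $A$ is Noetherian as a shuffle algebra.
\end{enumerate}
\end{thm}

The next theorem is our replacement for the Reynolds operator.
Both theorems are proved in Section~\ref{sec:proofs}.

\begin{thm}
\label{thm:lifting}
Let $F \to M$ be a surjective homomorphism of finitely generated equivariant modules.
There is a constant $b$ such that $F_p^\fk \to M_p^\fk$ is surjective for every word $p$ with $n_i(p) > b$ for all $i \in [d]$.
\end{thm}

It is not enough to assume that the word $p$ is long.

\begin{exam}
\label{ex:failure}
Let $P = \End(V_1)$, placed in arity zero, and let $R \otimes P \to R$ be the surjection induced by the supertrace.
Suppose that $n_1(p) = 0$.
An invariant in $R_p \otimes P$ is killed by $c_1$, so it involves no generator of $C$ having a tensor factor in $V_1$.
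Therefore
\[
(R_p \otimes P)^\fk = R_p^\fk \otimes P^{\fk_1} = R_p^\fk \otimes \C\,\mathrm{id}.
\]
The identity of $V_1$ has supertrace zero, so no nonzero element of $R_p^\fk$ lifts.
For $d \geq 2$, we have $R_p^\fk \neq 0$ for every word $p = 22 \cdots 2$ whose length is a multiple of $m_1$.
\end{exam}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:lifting}}
\label{sec:proofs}

Let $\cA$ be the category of finitely generated graded modules, with no equivariant structure.
By Lemma~\ref{lemma:Higman}, it is abelian and its objects are Noetherian.
By a \emph{Serre subcategory} we mean a full subcategory closed under subquotients, extensions, and shifts of weight and parity.

\subsection*{Removing the first letter}

For $a \in \Omega$, define a graded module $\Sigma_a M$ by
\[
(\Sigma_a M)_p = M_{ap},
\]
where $R$ acts by inserting new positions after the first one.
The functor $\Sigma_a$ is exact.
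For $w \in W_a$ and $u \in M_p$, write $w \cdot u \in M_{ap}$ for the product with $w$ in the first position.
This defines a natural homomorphism
\begin{equation}
\label{prepend}
W_a \otimes M \longrightarrow \Sigma_a M.
\end{equation}

Suppose that $M$ is generated in arities at most $g$.
Then the cokernel of~\eqref{prepend} is generated in arities less than $g$.
Indeed, a product of a generator with a monomial of $R$ lies in the image, unless the first position belongs to the generator.
In particular, $\Sigma_a$ preserves $\cA$.

\begin{lemma}
\label{lemma:devissage}
Let $\cN \neq \cA$ be a Serre subcategory.
There exist a Serre subcategory $\cM \not\subseteq \cN$, and subspaces $W'_a \subseteq W_a$ spanned by weight vectors, with the following property.
For all $M \in \cM$ and $a \in \Omega$, the kernel and cokernel of
\begin{equation}
\label{prepend prime}
W'_a \otimes M \longrightarrow \Sigma_a M
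\end{equation}
lie in $\cN$.
\end{lemma}

\begin{proof}
Let $g$ be minimal such that some module outside $\cN$ is generated in arities at most $g$.
By Noetherianity, this module has a quotient $X \notin \cN$ all of whose proper quotients lie in $\cN$.
Let $\cN' \subseteq \cN$ be the Serre subcategory generated by the proper quotients of $X$, together with all modules generated in arities less than $g$.
For each of these generators $Y$, the module $\Sigma_a Y$ lies in $\cN'$, by~\eqref{prepend} and the remark following it.
Since $\Sigma_a$ is exact, it preserves $\cN'$.

In the quotient category $\cA/\cN'$, the object $X$ is simple, and the map $W_a \otimes X \to \Sigma_a X$ is surjective.
Its source is a direct sum of simple objects, one for each weight line in $W_a$.
Hence it restricts to an isomorphism on $W'_a \otimes X$, for a suitable sum $W'_a$ of weight lines.

Let $\cM$ be the Serre subcategory generated by $\cN'$ and $X$.
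In $\cA/\cN'$, every $M \in \cM$ has a finite composition series whose factors are shifts of $X$.
Both sides of~\eqref{prepend prime} are exact in $M$, so by the five lemma this map is an isomorphism in $\cA/\cN'$.
\end{proof}

We also need to replace arbitrary submodules by equivariant ones.

\begin{lemma}
\label{lemma:stable}
Let $M \in \cA$ be $S$-equivariant, let $Y \subseteq M$ be a graded submodule, and let $\cN$ be a Serre subcategory.
\begin{enumerate}
\item If $Y \in \cN$, then $Y$ is contained in an $S$-equivariant submodule that lies in $\cN$.
\item If $M/Y \in \cN$, then $Y$ contains an $S$-equivariant submodule $Y'$ with $M/Y' \in \cN$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ range over the operators $e_i$ and $f_i$ with $i \in S$.
By the Leibniz rule, each $x$ induces an $R$-linear map $Y \to M/Y$, which shifts weight and parity.

For (1), it follows that $Y + \sum_x xY$ is a submodule in $\cN$.
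Repeat this step until the submodule stops growing.

For (2), put $Y_0 = Y$ and $Y_{j+1} = \{ u \in Y_j : xu \in Y_j \text{ for all } x\}$.
Then $Y_j/Y_{j+1}$ embeds in a finite sum of shifts of $M/Y_j$, so every $M/Y_j$ lies in $\cN$.
The submodule $Y_j$ consists of the elements that are mapped into $Y$ by every product of at most $j$ of the operators $x$.
On a weight vector, any product of these operators is a linear combination of products of length at most $2|S|$.
Hence $Y' = Y_{2|S|}$ is stable.
\end{proof}

\subsection*{Odd elements with nonzero square}

If $D$ is an odd operator on a space $X$, and $D^2$ is diagonalizable, let $H(D,X)$ denote the cohomology of $D$ on $\ker D^2$.
A short exact sequence of such spaces gives a periodic long exact sequence in cohomology.

\begin{prop}
\label{prop:semisimple}
Let $S \subseteq [d]$ be nonempty, and let $M \in \cA$ be $S$-equivariant.
There is a constant $b$ such that $H(D, M_p) = 0$ for all words $p$ with $n_S(p) > b$, and for all
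\[
D = \sum_{i \in S} (\alpha_i e_i + \beta_i f_i), \qquad \alpha_i, \beta_i \in \C^\times.
\]
\end{prop}

\begin{proof}
Note that $D^2 = \sum_{i \in S} \alpha_i\beta_i c_i$ is diagonalizable.
Call an $S$-equivariant module \emph{good} if it satisfies the conclusion.
If two terms of a short exact sequence are good, then so is the third.
Call a Serre subcategory good if all $S$-equivariant modules in it are good.

Let $\cN$ be the Serre subcategory generated by all the good ones.
A nonzero $S$-equivariant module in $\cN$ has a nonzero submodule lying in a good Serre subcategory.
By Lemma~\ref{lemma:stable}(1), it has a nonzero good submodule.
By Noetherian induction, $\cN$ is good.

Suppose that $\cN \neq \cA$, and take $\cM$ and $W'_a$ from Lemma~\ref{lemma:devissage}.
We will show that every $S$-equivariant $M \in \cM$ is good, which contradicts $\cM \not\subseteq \cN$.

\smallskip
\emph{Case 1: for every $a \in S$, either $W'_a = 0$ or $W'_a = W_a$.}
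All the maps~\eqref{prepend prime} are then $S$-equivariant, so their kernels and cokernels are good.
Hence there is a constant $b$ such that
\[
H(D, M_{ap}) \cong H(D, W'_a \otimes M_p) \qquad \text{whenever } n_S(p) > b.
\]
If $a \notin S$, then the right-hand side is $W'_a \otimes H(D, M_p)$.
If $a \in S$, then it is zero, because the supercommutator of $D$ with $e_a \otimes 1$ is the scalar $-\beta_a$.
Given a word $q$ with $n_S(q) > b+1$, remove letters from the left until the first letter lies in $S$.
We conclude that $H(D, M_q) = 0$.

\smallskip
\emph{Case 2: for some $a \in S$, the space $W'_a$ is a line $\C w$.}
Let $w'$ span the other weight line of $W_a$, and put $\epsilon = (-1)^{|w|}$.
The vectors $w$ and $w'$ have opposite parities.
We may write $\{e_a, f_a\} = \{x, x'\}$ so that
\[
xw' = \gamma w, \qquad xw = 0, \qquad x'w = \gamma' w', \qquad x'w' = 0,
\]
with $\gamma, \gamma' \neq 0$.

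The largest submodule of $M$ lying in $\cN$ is $S$-equivariant by Lemma~\ref{lemma:stable}(1), and hence is good.
After dividing by it, we may assume that the map $u \mapsto w \cdot u$ is injective.
Let $Y = \{ u \in M : w' \cdot u \in w \cdot M \}$.
Then $M/Y$ embeds in a shift of the cokernel of~\eqref{prepend prime}, so it lies in $\cN$.
Define an odd map $\xi : Y \to M$ by
\begin{equation}
\label{xi}
w' \cdot u = w \cdot \xi u.
\end{equation}
This map preserves words and central weights.
By Lemma~\ref{lemma:stable}(2), there is an $S$-equivariant submodule $Y' \subseteq Y$ such that $M/Y'$ is good.

Let $u \in Y'$.
Applying $x$ and $x'$ to~\eqref{xi}, we obtain
\begin{equation}
\label{commutators}
(x\xi + \xi x)u = \epsilon\gamma\, u, \qquad w \cdot (x'\xi + \xi x')u = -\epsilon\gamma'\, w' \cdot \xi u.
\end{equation}
In the same way, $\xi$ anticommutes on $Y'$ with $e_i$ and $f_i$, for $i \in S \setminus \{a\}$.
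The second equation in~\eqref{commutators} shows that $\xi u \in Y$.

We claim that $\xi^2 u = 0$.
Place two new positions $1 < 2$ before those of $u$, and use subscripts to indicate the position of a factor.
Equation~\eqref{xi} holds in each of these positions separately.
Since one of $w, w'$ is even, we have
\[
w'_1 w'_2\, u = w'_1 w_2\, \xi u = w_2 w'_1\, \xi u = w_2 w_1\, \xi^2 u,
\qquad \text{and likewise} \qquad
w'_2 w'_1\, u = w_1 w_2\, \xi^2 u.
\]
But $w'_1 w'_2 = -\epsilon\, w'_2 w'_1$, whereas $w_2 w_1 = \epsilon\, w_1 w_2$.
Hence $w_1 w_2\, \xi^2 u = 0$, and the claim follows from injectivity.

By the claim, $w' \cdot \xi u = 0$, so $\xi$ also anticommutes with $x'$ on $Y'$.
Thus $D\xi + \xi D$ is a nonzero multiple of the inclusion $Y' \to M$, and this inclusion is zero on cohomology.
Since $M/Y'$ is good, the inclusion is also an isomorphism on cohomology whenever $n_S(p)$ exceeds a constant independent of $D$.
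Therefore $M$ is good.
\end{proof}

\subsection*{Odd elements with square zero}

Let $S \subseteq [d]$ be nonempty, and choose $x_i \in \{e_i, f_i\}$ for each $i \in S$.
Put
\begin{equation}
\label{D eta}
D = \sum_{i \in S} x_i, \qquad \eta = \sum_{i \in S} \pm h_i,
\end{equation}
with the signs chosen so that $[\eta, x_i] = 2x_i$.
Then $D^2 = 0$.
Recall that $m = \max_j m_j$.

\begin{prop}
\label{prop:nilpotent}
Let $M \in \cA$ be equivariant.
There is a constant $b$ such that, for every word $p$, all eigenvalues of $\eta$ on $H(D, M_p^0)$ are at most $b - \frac{2}{m}\, n_S(p)$.
\end{prop}

\begin{proof}
On $R$ and on every graded module, define a rational grading by
\[
\deg = \eta - \Big(1 - \frac{2}{m}\Big) \sum_{i \in S} c_i + \frac{2}{m}\, n_S.
\]
The operator $D$ has degree $2$.
It suffices to prove that the degrees occurring in $H(D, M_p)$ are bounded above, independently of $p$.

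\smallskip
\emph{Step 1: the degrees of the generators.}
For $i \in S$, choose a weight basis $v_i$, $w_i = Dv_i$ of $W_i$.
Then $\deg v_i = 0$ and $\deg w_i = 2$.
For $i \notin S$, the space $W_i$ has degree $0$.

Let $U^0 \subseteq U$ be spanned by the tensors all of whose factors lie in $\bigoplus_{i \notin S} V_i$.
It has degree $0$.
The other tensor products of the $V_i$ that occur in $U$ each have a factor on which $D$ is acyclic, so $D$ is acyclic on them.
Hence
\[
U = U^0 \oplus U^- \oplus DU^-,
\]
where $D$ is injective on $U^-$, and where $U^-$ is stable under $\eta$ and the $c_i$.
Let $u \in U^-$ be an eigenvector, and let $s \leq m$ be the eigenvalue of $\sum_{i \in S} c_i$ on it.
The eigenvalue of $\eta$ on $Du$ is at most $s$, so
\[
\deg u \leq (s-2) - (1 - 2/m)s \leq 0.
\]

\smallskip
\emph{Step 2: reduction to Koszul homology.}
Let $v$ range over the vectors $v_i$ and a homogeneous basis of $U^-$.
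Let $\Lambda$ be the free shuffle algebra on new generators $\bar v$, where $\bar v$ has the same arity, word, parity, central weight and degree as $v$.
Define $R$-linear derivations of $\Lambda \otimes R$ by
\[
\sigma(\bar v) = v, \qquad \delta(\bar v) = Dv.
\]
For every $M \in \cA$, they act on $K(M) = \Lambda \otimes M = (\Lambda \otimes R) \otimes_R M$.
We have $\delta^2 = 0$ and $[\delta, \sigma] = 0$, and $\sigma$ is locally nilpotent of degree $0$.
Let $T(M)$ be the homology of $\delta$ on $K(M)$.
Note that $K(M)$ is finite-dimensional in each word and central weight.

If $M$ is equivariant, extend $D$ to $K(M)$ by $D\bar v = 0$.
Then $[D, \sigma] = \delta$, and so
\[
e^{-\sigma} D e^{\sigma} = D + \delta.
\]
Thus the cohomology of $D + \delta$ is $\Lambda \otimes H(D, M)$, which contains $H(D,M)$.
On the other hand, filter $K(M)$ by $\frac12 \deg$ plus the number of factors $\bar v$.
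This quantity is preserved by $\delta$ and increased by $D$.
Hence the cohomology of $D + \delta$ vanishes in every degree in which $T(M)$ vanishes.

It remains to prove the following statement, which involves no equivariant structure:
\begin{equation}
\label{bounded}
\text{for every $M \in \cA$, the degrees occurring in $T(M)$ are bounded above.}
\end{equation}

\smallskip
\emph{Step 3: the empty word.}
The space $M_\varnothing$ is a finitely generated $C$-module.
First take homology using only the odd generators $\bar v$ of arity zero.
The result is the ordinary Koszul homology of the even part of $DU^-$.
It is therefore a finitely generated $C$-module annihilated by that even part.
By Step~1, the remaining even generators of $C$ have degree at most $0$, so this module is bounded above.

Now filter by the number of even factors $\bar v$, all of which have degree at most $0$.
It follows that $T(M)_\varnothing$ is bounded above.

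\smallskip
\emph{Step 4: arbitrary words.}
Let $\cN$ consist of the modules all of whose subquotients satisfy~\eqref{bounded}.
Since $K$ is exact, $\cN$ is a Serre subcategory.
Suppose that $\cN \neq \cA$, and take $\cM$ and $W'_a$ from Lemma~\ref{lemma:devissage}.
Let $M \in \cM$.
The maps
\begin{equation}
\label{K prepend}
W'_a \otimes K(M)_p \longrightarrow K(\Sigma_a M)_p
\end{equation}
are then isomorphisms on homology in all degrees above a bound independent of $p$.
We measure degrees by regarding the target as a subspace of $K(M)_{ap}$.
Choose $b$ larger than this bound and the bound in Step~3.
We show that $T(M)_p$ vanishes in degrees greater than $b$, by induction on the length of $p$.

If $a \notin S$, then $K(M)_{ap} = K(\Sigma_a M)_p$, and $W'_a$ has degree $0$.
So the assertion for $ap$ follows from~\eqref{K prepend}.

If $a \in S$, then the first position is occupied either by $M$ or by $\bar v_a$.
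This gives an exact sequence of complexes
\[
0 \longrightarrow K(\Sigma_a M)_p \longrightarrow K(M)_{ap} \longrightarrow \bar v_a \otimes K(M)_p \longrightarrow 0,
\]
whose connecting map is multiplication by $w_a$ in the first position.
Since $\deg \bar v_a = \deg v_a = 0$, the inductive hypothesis shows that $\bar v_a \otimes T(M)_p$ and $v_a \otimes T(M)_p$ vanish in degrees greater than $b$.
By~\eqref{K prepend}, every homology class of the subcomplex in those degrees is a multiple of $w_a$.
Such classes lie in the image of the connecting map.
So $T(M)_{ap}$ vanishes in degrees greater than $b$.

Thus every module in $\cM$ satisfies~\eqref{bounded}, which gives the contradiction $\cM \subseteq \cN$.
\end{proof}

\subsection*{Lifting invariants}

\begin{proof}[Proof of Theorem~\ref{thm:lifting}]
Let $Z$ be the kernel of $F \to M$, which is finitely generated by Lemma~\ref{lemma:Higman}.
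Apply Propositions~\ref{prop:semisimple} and~\ref{prop:nilpotent} to $Z$, for each of the finitely many choices of $S$ and of the $x_i$.
If all the $n_i(p)$ are large enough, then the finite-dimensional space $X = Z_p^0$ has the following properties:
\begin{itemize}
\item[(a)] every $D$ as in Proposition~\ref{prop:semisimple} is acyclic on $X$;
\item[(b)] for all $D$ and $\eta$ as in~\eqref{D eta}, the eigenvalues of $\eta$ on $H(D,X)$ are less than $-4d$.
\end{itemize}
For (a), note that $X$ is a direct summand of the complex $\ker D^2$.

Let $E = \{e_1, f_1, \ldots, e_d, f_d\}$.
For $x \in E$, let $t_x$ be a commuting variable whose weight is opposite to that of $x$.
For $L \subseteq E$, define the complex
\[
\cC_L = X \otimes \C[t_x : x \in L], \qquad \partial = \sum_{x \in L} t_x\, x.
\]
We have $\partial^2 = 0$, because the $c_i$ vanish on $X$.
The cohomological degree $j$ is the degree in the variables $t_x$.
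The differential preserves the joint eigenvalue $\mu \in \Z^d$ of $h_1, \ldots, h_d$.
Writing $\|\mu\| = \sum_i |\mu_i|$, we claim that
\begin{equation}
\label{vanishing}
H^j(\cC_L)_\mu = 0 \qquad \text{if } j \geq 1 \text{ and } \|\mu\| \leq 2(j + 2d - |L|).
\end{equation}

We argue by induction on $|L|$, the case $L = \varnothing$ being clear.
Let $(j, \mu)$ be in the range~\eqref{vanishing}, let $x \in L$, and let $\mu'$ be the sum of $\mu$ and the weight of $t_x$.
Since $\cC_L / t_x \cC_L = \cC_{L \setminus \{x\}}$, there is an exact sequence
\[
H^j(\cC_{L \setminus \{x\}})_{\mu'} \longrightarrow H^j(\cC_L)_\mu \xrightarrow{\ t_x\ } H^{j+1}(\cC_L)_{\mu'}.
\]
We have $\|\mu'\| \leq \|\mu\| + 2$.
So the first term vanishes by induction, and $(j+1, \mu')$ is again in the range~\eqref{vanishing} for $L$.
It follows that a nonzero class in $H^j(\cC_L)_\mu$ is annihilated by no monomial.
Hence it suffices to prove~\eqref{vanishing} after inverting all the variables.

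First suppose that the set $S = \{ i : e_i, f_i \in L \}$ is nonempty.
At a point of the torus $(\C^\times)^L$, the differential specializes to $D + D'$.
Here $D$ is as in (a), and $D'$ involves at most one odd generator from each $\fk_i$ with $i \notin S$.
Using the gradings by these $h_i$, we see that $D + D'$ is conjugate to $D + \tau D'$ for every $\tau \neq 0$.
By (a) and the semicontinuity of rank, $D + D'$ has rank $\frac12 \dim X$.
So $\partial$ has this constant rank on the torus.
Its image and kernel are then subbundles of equal rank, and the localized complex is acyclic.

Otherwise, $L = \{x_i : i \in S\}$ for a nonempty set $S$, as in~\eqref{D eta}.
The weights of the $x_i$ are linearly independent.
Hence setting every variable equal to $1$ identifies the weight $\mu$ part of the localized complex with a direct summand of $(X, D)$.
Cohomological degree $j$ corresponds to the $\eta$-eigenvalue
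\[
\eta(\mu) + 2j \geq 2j - \|\mu\| \geq -4d.
\]
By (b), the cohomology vanishes there.
This proves~\eqref{vanishing}, and in particular $H^1(\cC_E)_0 = 0$.

Now let $u \in M_p^\fk$, and lift it to a vector $\tilde u \in F_p$ of weight zero.
Each $x\tilde u$ lies in $X$, and $\sum_{x \in E} t_x\, x\tilde u$ is a cocycle of weight zero in $\cC_E$.
It therefore equals $\partial z$ for some $z \in X$ of weight zero.
Then $\tilde u - z$ is an invariant lift of $u$.
\end{proof}

\subsection*{Proving the main result}

\begin{prop}
\label{prop:k}
If $M \in \cA$ is equivariant, then $M^\fk$ is a Noetherian $R^\fk$-module.
\end{prop}

\begin{proof}
We use induction on $d$.
For $d = 0$ we have $R = \C$, and $M$ is finite-dimensional.

Let $d \geq 1$.
We first reduce to submodules graded by words.
Order the words of each length lexicographically.
For a submodule $N \subseteq M^\fk$, let $\operatorname{in} N$ be spanned by the leading components of its elements.
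Inserting given letters in given positions preserves the order, and $R^\fk$ is graded by words, so $\operatorname{in} N$ is a submodule.
If $N \subseteq N'$ and $\operatorname{in} N = \operatorname{in} N'$, then $N = N'$.
Hence it suffices to consider a chain $N_1 \subseteq N_2 \subseteq \cdots$ of submodules graded by words.
Let $N$ be its union.

By Lemma~\ref{lemma:Higman}, the $R$-module $RN \subseteq M$ is generated by finitely many homogeneous elements of $N$.
They all lie in some $N_t$.
They define an equivariant surjection $R \otimes P \to RN$, where $P$ is a finite collection with trivial action, graded by the words of these elements.
Its restriction to $(R \otimes P)^\fk = R^\fk \otimes P$ has image in $N_t$.
Since $N \subseteq (RN)^\fk$, Theorem~\ref{thm:lifting} gives a constant $b$ such that
\begin{equation}
\label{large words}
N_p = (N_t)_p \qquad \text{whenever } n_i(p) > b \text{ for all } i \in [d].
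\end{equation}

It remains to show that the chain stabilizes on the words with $n_i(p) = j$, for each $i \in [d]$ and each $j \leq b$.
By symmetry, take $i = d$.
Let $R' \subseteq R$ and $\fk' \subseteq \fk$ be the algebras constructed from $V_1 \oplus \cdots \oplus V_{d-1}$, and regard $d$ as an inert letter.
Consider the $R'$-modules
\[
M' = \bigoplus_{n_d(p) = j} M_p^{\fk_d} \quad \subseteq \quad M'' = \bigoplus_{n_d(p) = j} \ker(c_d : M_p \to M_p).
\]

Choose finitely many homogeneous generators of $M$.
The module $M''$ is generated over $R'$ by their products with elements of $W_d$, and with generators of $C$ that have a tensor factor in $V_d$.
The condition $n_d(p) = j$ bounds the number of factors of the first kind.
Since $c_d$ is positive on the factors of the second kind, the condition $c_d = 0$ then bounds their number.
So $M''$ is finitely generated over $R'$, and so is $M'$, by Lemma~\ref{lemma:Higman}.

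By induction, $(M')^{\fk'} = \bigoplus_{n_d(p) = j} M_p^\fk$ is Noetherian over $(R')^{\fk'} \subseteq R^\fk$.
Together with~\eqref{large words}, this shows that the chain stabilizes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Let $N \subseteq (R \otimes P)^G$ be an $R^G$-submodule.
Multiplication by an element $u \in N$, in fixed positions, is a homomorphism of $G$-modules.
By Lemma~\ref{lemma:splitting}, we therefore have $\rho(yu) = \rho(y)u$ for all $y \in R^\fk$.
Hence $\rho(R^\fk N) = N$.
So $N \mapsto R^\fk N$ is an order-preserving injection into the submodules of $(R \otimes P)^\fk$, and we conclude by Proposition~\ref{prop:k}.

(2) The algebra $A$ is a quotient of $\bS_d$, for suitable $m_1, \ldots, m_r$.
So it suffices to show that $\bS_d \otimes P$ is Noetherian for every finite collection $P$.
Over $\C$, this follows from Lemma~\ref{lemma:invariants} and part (1), with $G$ acting trivially on $P$.

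Over $\kk$, a strictly ascending chain would give a sequence of elements, none of which lies in the submodule generated by its predecessors.
Since $\bS_d$ is defined over $\mathbb{Q}$, this sequence is defined over a countable subfield of $\kk$.
Embedding that subfield in $\C$ gives a contradiction.
\end{proof}

\section{Permutations and perfect matchings}
\label{sec:applications}

Throughout this section, $\kk$ is a field of characteristic zero.

\subsection*{Permutations}

We recall the definitions from~\cite{Kh}.
For totally ordered sets $I$ and $J$ of the same size, the space $\mathscr{S}(I,J)$ has a basis consisting of the bijections $J \to I$.
For all decompositions $I = I' \sqcup I''$ and $J = J' \sqcup J''$, disjoint union of bijections gives a product
\[
\mathscr{S}(I',J') \otimes \mathscr{S}(I'',J'') \longrightarrow \mathscr{S}(I,J).
\]
Ideals and modules are defined with respect to these products, and are natural for order-preserving relabelings.

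\begin{coro}[Khoroshkin's conjecture]
\label{cor:permutations}
Let $\mathscr{I}$ be a nonzero symmetric ideal of $\mathscr{S}$, and let $\mathscr{A} = \mathscr{S}/\mathscr{I}$.
Then every finitely generated $\mathscr{A}$-module is Noetherian.
In particular, every ideal of $\mathscr{A}$ is finitely generated.
\end{coro}

\begin{proof}
The ideal $\mathscr{I}$ contains the block of some partition $\lambda$.
By the branching rule, it contains the block of every partition containing $\lambda$.
So all partitions occurring in $\mathscr{A}$ lie in the $d$-hook, where $d = |\lambda|$.

Define a tca $A$ by
\[
A(L) = \bigoplus_{L = I \sqcup J} \mathscr{A}(I,J),
\]
where the sum is over decompositions with $|I| = |J|$.
It is generated by the finite-dimensional space $A(2)$.
The representation $A(2n)$ is a sum of representations induced from outer products of two Specht modules in the $d$-hook.
The Specht modules in the $d$-hook are exactly the constituents of $(\kk^{d|d})^{\otimes n}$, by~\cite{BR}.
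Hence each of these induced representations embeds in $(\kk^{2d|2d})^{\otimes 2n}$, and the partitions occurring in $A$ lie in the $2d$-hook.

By Theorem~\ref{thm:main}, the shuffle algebra $A$ is Noetherian.
The displayed construction also takes finitely generated $\mathscr{A}$-modules to finitely generated $A$-modules, and it preserves strict inclusions.
The corollary follows.
\end{proof}

\subsection*{Perfect matchings}

Let $A$ be the free tca on one symmetric generator of arity two, or on one alternating generator of arity two.
These are the algebras $\Sym(\Sym^2 \kk^\infty)$ and $\Sym(\bigwedge^2 \kk^\infty)$ of~\cite{NSS}.
In both cases $A(I)$ has a basis indexed by the perfect matchings on $I$, and the product is disjoint union, up to sign.

\begin{coro}
\label{cor:matchings}
Let $\mathscr{I}$ be a symmetric ideal of $A$.
Then $A/\mathscr{I}$ is Noetherian as a shuffle algebra if and only if $\mathscr{I} \neq 0$.
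\end{coro}

\begin{proof}
By Abeasis~\cite{Abeasis} and Abeasis--Del Fra~\cite{AD}, the algebra $A$ is multiplicity-free, and a symmetric ideal containing the constituent $\lambda$ contains every constituent $\mu \supseteq \lambda$.
So if $\mathscr{I} \neq 0$, the partitions occurring in $A/\mathscr{I}$ lie in a hook, and Theorem~\ref{thm:main} applies.

Conversely, send $\pi \in \fS_n$ to the matching with edges $\{i, n + \pi(i)\}$.
One such matching divides another exactly when the first permutation is a pattern in the second.
An infinite antichain of permutations~\cite{SB} therefore generates an ideal of $A$ that is not finitely generated.
\end{proof}

\begin{rema}
The tensor product of tca's in the $d$-hook and the $d'$-hook lies in the $(d+d')$-hook, by the argument in Corollary~\ref{cor:permutations}.
Thus Theorem~\ref{thm:main} also applies to all finite tensor products of the Noetherian algebras in this section.
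We have not shown that the hook condition is necessary for an arbitrary finitely generated tca.
We also make no claim about finite Gr\"obner bases, since the proof uses monomials in $R$ rather than in $A$.
\end{rema}

\end{document}
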